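\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\PS}{\mathcal P(\mathbb S^{d-1})}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Measures for All Powers of the Simplex Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multivariate energies, optimal measures, random simplices, regular simplex, entropy method}

\begin{document}
\begin{abstract}
Let $A$ be the volume of the simplex spanned by $k\ge3$ independent, identically distributed points of a sphere. For every $s>0$, every $k$ and every dimension, we determine the distributions that maximize the mean of $A^s$. For $0<s<2$ the only maximizer is the uniform measure. For $s>2$ every maximizer is uniformly distributed on the vertices of a regular simplex centered at the origin, and the dimension of this simplex drops by one at each of an explicit sequence of exponents. This completes the case $s=2$, due to Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park and Vlasiuk, and proves both of their conjectures. We also treat logarithmic and negative exponents, and the volume of a random parallelepiped.
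\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Extremal problems about random points on the sphere often amount to optimizing an energy integral
\[
I_K(\mu)=\int_{\Sph}\cdots\int_{\Sph}K(x_1,\dots,x_k)\,d\mu(x_1)\cdots d\mu(x_k)
\]
over probability measures $\mu$. The model case is the Riesz kernel $\|x_1-x_2\|^s$, for which Bj\"orck \cite{Bj} found all maximizers. They are the uniform measure $\sigma$ for $0<s<2$, the measures with barycenter at the origin for $s=2$, and two equal antipodal masses for $s>2$. Bilyk, Ferizovi\'c, Glazyrin, Matzke, Park and Vlasiuk \cite{BFGMPV1,BFGMPV2} asked for the corresponding picture for two kernels with $k\ge3$ inputs.

\medskip
\noindent{\bf The potential $A$.} For $3\le k\le d+1$, $A(x_1,\dots,x_k)$ is the $(k-1)$-dimensional volume of the convex hull of $x_1,\dots,x_k$.

\medskip
\noindent{\bf The potential $V$.} For $3\le k\le d$, $V(x_1,\dots,x_k)=\|x_1\wedge\dots\wedge x_k\|$ is the $k$-dimensional volume of the parallelepiped generated by the vectors $x_1,\dots,x_k$.

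\medskip
The main theorem of \cite{BFGMPV2} identifies the maximizers of $I_{A^2}$ as the balanced isotropic measures. The maximizers of $I_{V^2}$ are the isotropic measures, by Rankin \cite{R} and Cahill and Casazza \cite{CC}. For $s>2$, the paper \cite{BFGMPV2} solves the problem for $V^s$, and for $A^s$ when $k=d+1$. It makes two conjectures about the remaining cases \cite[Section 2.5]{BFGMPV2}. The first is that $\sigma$ maximizes $I_{A^s}$ and $I_{V^s}$ for $0<s<2$. The second is that all maximizers of $I_{A^s}$ are discrete for $s>2$; no description of them is proposed there.

We prove both conjectures and find all the maximizers. Write $\nu_m$ for the uniform measure on the $m+1$ vertices of any regular $m$-dimensional simplex that is inscribed in $\Sph$ and centered at the origin. Our results hold for all admissible $k$ and $d$.

\begin{itemize}
\item For $0<s<2$, $\sigma$ is the unique maximizer of $I_{A^s}$. The maximizers of $I_{V^s}$ are the measures whose even part is $\sigma$ (Theorem \ref{thm:small}).
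\item For $s>2$, the maximizers of $I_{A^s}$ are exactly those measures $\nu_m$, $k-1\le m\le d$, that have the largest energy (Theorem \ref{thm:large}). There are explicit exponents $s_{k-1}>s_k>s_{k+1}>\dots>k$, independent of $d$, such that the optimal dimension equals $d$ for $s$ close to $2$ and drops from $m+1$ to $m$ at $s=s_m$, for $k-1\le m<d$.
\item For $s<0$, $\sigma$ minimizes $I_{A^s}$ and $I_{V^s}$, and it also minimizes $I_{-\log A}$ and $I_{-\log V}$. The same uniqueness statements hold whenever the minimum is finite (Theorem \ref{thm:singular}).
\end{itemize}

For example, take triangles on $\mathbb S^2$. The maximizer of $I_{A^s}$ is $\sigma$ for $0<s<2$ and a regular tetrahedron for $2<s<s_2$. For $s>s_2$ it is an equilateral triangle on a great circle. Here $s_2=2+\log(4/3)/\log(9/8)\approx4.44$.

\medskip
The range $s>2$ is the main part of the paper. We bound $A$ by a product of edge lengths, using an inequality of Korchm\'aros \cite{Ko}, and maximize the energy of this product over spheres of all dimensions at once (Theorem \ref{thm:product}). The freedom to change dimension determines the two-point correlations of a maximizer exactly. An entropy inequality then bounds the energy by a function of the eigenvalues of the second moment matrix, and this function is largest when the nonzero eigenvalues are equal. The result resembles Zykov's theorem on clique densities \cite{Zy}, and our use of entropy was suggested by the entropic treatment of Tur\'an problems by Chao and Yu \cite{CY}. The use of the second variation to restrict the support of a maximizer is familiar from two-input energies, see e.g.\ \cite{CFP}.

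For $0<s<2$ we prove that the energy is strictly log-concave in the sense needed for uniqueness. The mechanism is Oppenheim's descent of spectral bounds from links \cite{Op}, which also appears in the theory of log-concave and Lorentzian polynomials \cite{ALOV,BH}. In particular, Anari, Liu, Oveis Gharan and Vinzant \cite[Corollary 1.8]{ALOV} showed that $\sum_{|S|=k}\det(L_S)^\alpha\prod_{i\in S}w_i$ is log-concave in $w$ when $L$ is positive semidefinite and $0\le\alpha\le1$. Averaging over rotations turns this into the inequality $I_{V^s}(\mu)\le I_{V^s}(\sigma)$, and a limiting argument gives the same for $A^s$. For $V$, the case $s=1$ also follows from the Alexandrov--Fenchel inequality for zonoids, and Brazitikos and Liakopoulos \cite[Theorem 4.1]{BL} obtained the optimality of $\sigma$ for a range of positive exponents. We therefore claim no novelty for the inequality for $V^s$. We give a direct argument, which covers both kernels and decides the cases of equality.

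\medskip
Section \ref{sec:not} fixes notation and computes the exponents $s_m$. Section \ref{sec:discrete} gives an application to faces of inscribed simplices. Sections \ref{sec:small} and \ref{sec:singular} treat $0<s<2$ and $s\le0$. Section \ref{sec:product} solves the problem for products of distances, and Section \ref{sec:large} deduces the result for $s>2$. The Appendix contains a proof of Korchm\'aros's inequality.

\section{Background and notation}\label{sec:not}

Throughout, $k\ge3$ and $d\ge2$, and $\PS$ is the set of Borel probability measures on the unit sphere of $\R^d$. A measure $\mu\in\PS$ is \emph{balanced} if $\int x\,d\mu=0$, and \emph{isotropic} if $\int xx^T d\mu=\frac1d I_d$. The \emph{even part} of a measure is the average of the measure and its image under $x\mapsto-x$. The energies built from $V$ depend only on the even part.

\subsection{Energies of regular simplices}
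Set
\begin{equation}\label{eq:Phi}
c_k=\frac{\sqrt k}{(k-1)!},\qquad
\Phi_s(\lambda)=(1+\lambda)^{\frac{(k-1)(s-2)}2}\prod_{l=1}^{k-2}(1-l\lambda),\qquad 0\le\lambda\le\frac1{k-1}.
\end{equation}
A regular simplex with $k$ vertices and edge $\ell$ has volume $c_k(\ell/\sqrt2)^{k-1}$. Distinct atoms of $\nu_m$ have inner product $-1/m$. For $m\ge k-1$, the probability that $k$ independent samples from $\nu_m$ are distinct is $(1+1/m)^{-(k-1)}\prod_{l=1}^{k-2}(1-l/m)$. Hence, for $s>0$,
\begin{equation}\label{eq:simplex}
I_{A^s}(\nu_m)=c_k^s\,\Phi_s(1/m).
\end{equation}
For $m\ge k-1$, the equation $\Phi_s(\frac1m)=\Phi_s(\frac1{m+1})$ has the unique solution
\begin{equation}\label{eq:sm}
s_m=2+\frac2{k-1}\cdot\frac{\log\dfrac{m^{k-1}}{(m-k+2)(m+1)^{k-2}}}{\log\dfrac{(m+1)^2}{m(m+2)}}.
\end{equation}
We also put $s_{k-2}=\infty$.

\begin{lemma}\label{lem:sm}
The sequence $(s_m)$ decreases strictly to $k$. For $m\ge k-1$, the difference $\Phi_s(\frac1m)-\Phi_s(\frac1{m+1})$ has the sign of $s-s_m$.
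\end{lemma}

\begin{proof}
With $a=\log(1+\lambda)$ we have $\log\Phi_s=\frac12(k-1)(s-2)a-\beta(a)$, where $\beta(a)=-\sum_{l=1}^{k-2}\log(1+l-le^a)$. The function $\beta$ is strictly convex and $\beta'(0)=\frac12(k-1)(k-2)$. The number $\frac12(k-1)(s_m-2)$ is the slope of its chord between $\log(1+\frac1{m+1})$ and $\log(1+\frac1m)$. Both claims follow.
\end{proof}

In particular, for $s>k$ the maximum of $\Phi_s(1/m)$ over all integers $m\ge k-1$ is attained.

\subsection{Two known inequalities}
The first is the main result of \cite{BFGMPV2}, written in our notation.

\begin{theorem}[{\cite[Theorem 7.1]{BFGMPV2}}]\label{thm:two}
Let $3\le k\le d+1$. For every $\mu\in\PS$ we have $I_{A^2}(\mu)\le c_k^2\,\Phi_2(1/d)$, with equality if and only if $\mu$ is balanced and isotropic.
\end{theorem}

The second was conjectured by Veljan and proved by Korchm\'aros \cite{Ko}. A proof is included in the Appendix.

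\begin{lemma}\label{lem:VK}
For unit vectors $x_1,\dots,x_k$,
\[
A(x_1,\dots,x_k)\le c_k\prod_{i<j}\bigl(1-\langle x_i,x_j\rangle\bigr)^{1/k}.
\]
\end{lemma}

\subsection{Fixing all but two inputs}
Let $B$ stand for $A$ or $V$, with $k$ in the corresponding range. We call a tuple of points \emph{free} if it is affinely independent (for $B=A$) or linearly independent (for $B=V$). A free tuple of fewer than $k$ points of $\Sph$ remains free when $\sigma$-almost any point is added.

Let $z$ be a free $(k-2)$-tuple, and let $L$ be its affine hull (for $A$) or its linear span (for $V$). Let $\pi(x)$ be the difference between $x$ and its orthogonal projection to $L$. Put $r_x=\|\pi(x)\|$ and $\theta_x=\pi(x)/r_x$, with any fixed unit vector as $\theta_x$ when $r_x=0$. Then, for some $c(z)>0$,
\begin{equation}\label{eq:slice}
B(x,y,z)=c(z)\,r_xr_y\bigl(1-\langle\theta_x,\theta_y\rangle^2\bigr)^{1/2}.
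\end{equation}
We will combine this with the identity
\begin{equation}\label{eq:tensor}
\iint\langle\theta_x,\theta_y\rangle^{2n}\,d\zeta(x)\,d\zeta(y)=\Bigl\|\int\theta_x^{\otimes 2n}\,d\zeta(x)\Bigr\|^2\ge0,
\end{equation}
valid for every finite signed measure $\zeta$, and with the expansion
\begin{equation}\label{eq:binom}
(1-t^2)^{s/2}=1+\sum_{n\ge1}a_n(s)\,t^{2n}.
\end{equation}
All the coefficients $a_n(s)$ are negative for $0<s<2$ and positive for $s<0$.

Finally, for $x\ne\pm y$, the volume $V(x,y,z)$ is $(1-\langle x,y\rangle^2)^{1/2}$ times the volume spanned by the projections of $z$ to $\{x,y\}^\perp$. When $z$ has law $\sigma^{k-2}$, the law of the second factor does not depend on $x,y$. Hence
\begin{equation}\label{eq:Vavg}
\int V^s(x,y,z)\,d\sigma^{k-2}(z)=C\bigl(1-\langle x,y\rangle^2\bigr)^{s/2},\qquad C=C(d,k,s)\in(0,\infty].
\end{equation}

\section{Faces of Inscribed Simplices}\label{sec:discrete}

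We begin with a geometric consequence of the results below. By \cite[Corollary 3.3]{BFGMPV2}, the regular simplex maximizes the sum of the $s$-th powers of the volumes of the $j$-dimensional faces when $0<s\le2$. For $j\ge2$ this remains true up to an exponent larger than $j+1$.

\begin{corollary}
Let $2\le j\le d$, let $s_{d-1}$ be defined with $k=j+1$, and let $s>2$ be a real number with $s\le s_{d-1}$. Among all $d$-simplices inscribed in $\Sph$, the sum $\sum_F\operatorname{Vol}_j(F)^s$ over the $j$-dimensional faces $F$ is largest exactly for the regular ones.
\end{corollary}

\begin{proof}
The sum equals $\frac{(d+1)^k}{k!}I_{A^s}(\mu)$, where $\mu$ is the uniform measure on the vertices. By Theorem \ref{thm:large}, $\nu_d$ maximizes $I_{A^s}$, and it is the only maximizer with $d+1$ atoms.
\end{proof}

\section{Maximizing Small Powers of $A$ and $V$}\label{sec:small}

In this section $0<s<2$. Fix $\rho\in\PS$ such that $\rho\ge\delta\sigma$ for some $\delta>0$. Given $2\le n\le k$ and a free $(k-n)$-tuple $z$ (empty if $n=k$), let $(X_1,\dots,X_n)$ have law proportional to
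\[
B^s(x_1,\dots,x_n,z)\,d\rho(x_1)\cdots d\rho(x_n).
\]
This law is exchangeable. If $n\ge3$, then conditionally on $X_n=x$ the other points have the law associated with the tuple $(x,z)$, which is almost surely free.

\begin{lemma}\label{lem:cov}
For every bounded Borel function $g$ on $\Sph$ the following hold.
\begin{enumerate}
\item $\Cov(g(X_1),g(X_2))\le0$.
\item If $\E g(X_1)=\E g(X_1)g(X_2)=0$, then $\E[g(X_1)\mid X_2,\dots,X_n]=0$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $T$ by $Tg(X_2)=\E[g(X_1)\mid X_2]$. This is a self-adjoint contraction on the $L^2$ space of the law of $X_1$, and $T1=1$. Statement (1) says that $T\le0$ on $1^\perp$. Once (1) is known, the hypothesis of (2) implies $Tg=0$. We use induction on $n$.

Let $n=2$. By \eqref{eq:slice}--\eqref{eq:binom}, the quadratic form $\langle g,Tg\rangle$ is nonpositive on the hyperplane $\int g(x)r_x^s\,d\rho(x)=0$. So it is not positive definite on any two-dimensional space. If some $g\perp1$ had $\langle g,Tg\rangle>0$, the form would be positive definite on the span of $1$ and $g$. This proves (1), and (2) is the statement $Tg=0$.

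Let $n\ge3$. By exchangeability and the inductive hypothesis,
\begin{equation}\label{eq:descent}
\langle g,Tg\rangle-\|Tg\|^2=\E\,\Cov\bigl(g(X_1),g(X_2)\mid X_n\bigr)\le0 .
\end{equation}
Thus $T\le T^2$, and the spectrum of $T$ lies in $[-1,0]\cup\{1\}$. Suppose that $Th=h$. Then $\E(h(X_1)-h(X_2))^2=0$. The law of $(X_1,X_2)$ has a density with respect to $\rho\times\rho$ that is positive whenever $(x,y,z)$ is free. So for almost every value $x$ of $X_1$ we have $h(y)=h(x)$ for $\sigma$-almost every $y$, and $h$ is constant. Therefore $T\le0$ on $1^\perp$, which is (1).

Under the hypothesis of (2) we have $Tg=0$. So the conditional mean of $g(X_1)$ given $X_n$ vanishes, and the left side of \eqref{eq:descent} is zero. The conditional covariances in \eqref{eq:descent} are nonpositive, so they vanish almost surely. The inductive hypothesis now gives (2).
\end{proof}

\begin{theorem}\label{thm:small}
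Let $0<s<2$. For $3\le k\le d+1$, the unique maximizer of $I_{A^s}$ over $\PS$ is $\sigma$. For $3\le k\le d$, a measure maximizes $I_{V^s}$ over $\PS$ if and only if its even part is $\sigma$.
\end{theorem}

\begin{proof}
Let $\mu\in\PS$, $\eta=\mu-\sigma$, and $F(t)=I_{B^s}(\sigma+t\eta)$. This polynomial is positive on $[0,1)$. Since $\int B^s(x,\cdot)\,d\sigma^{k-1}$ does not depend on $x$, we have $F'(0)=0$.

For $0<t<1$, apply Lemma \ref{lem:cov} with $n=k$, $\rho=\sigma+t\eta$, and the bounded function $g=d\eta/d\rho$. We have
\[
\frac{F'(t)}{F(t)}=k\,\E g(X_1),\qquad \frac{F''(t)}{F(t)}=k(k-1)\,\E g(X_1)g(X_2).
\]
Hence $(\log F)''(t)\le-k(\E g(X_1))^2\le0$. So $F$ is nonincreasing on $[0,1]$, and $I_{B^s}(\mu)\le I_{B^s}(\sigma)$.

Suppose that equality holds. Then $F$ is constant, so both expectations vanish at $t=\frac12$. Part (2) of the lemma gives
\begin{equation}\label{eq:null}
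\int B^s(x,x_2,\dots,x_k)\,d\eta(x)=0
\end{equation}
for $\sigma^{k-1}$-almost all $(x_2,\dots,x_k)$. By continuity this holds for all $(x_2,\dots,x_k)$.

Let $B=V$. Integrate \eqref{eq:null} against $\eta\times\sigma^{k-2}$. By \eqref{eq:Vavg}, \eqref{eq:binom} and \eqref{eq:tensor}, all moments of $\eta$ of even degree vanish. Hence the even part of $\eta$ is zero.

Let $B=A$. Take a subspace $E\subset\R^d$ of dimension $d-k+2\ge1$, with orthogonal projection $p_E$, and let $\zeta$ be the image of $\eta$ under $p_E$. If $v\in E$ and $\|v\|<1$, the $(k-2)$-dimensional flat $v+E^\perp$ is the affine hull of $k-1$ points of $\Sph$. The distance from $x$ to this flat is $\|p_Ex-v\|$. So \eqref{eq:null} gives $\int\|u-v\|^s\,d\zeta(u)=0$, and by continuity this extends to $\|v\|\le1$. The measure $\zeta$ is supported in the unit ball of $E$ and has total mass zero. By the classical Fourier representation of $\|u\|^s$ for $0<s<2$,
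\[
0=\iint\|u-v\|^s\,d\zeta(u)\,d\zeta(v)=-C\int_E|\widehat\zeta(\xi)|^2\,\|\xi\|^{-\dim E-s}\,d\xi,\qquad C>0.
\]
Thus the Fourier transform of $\eta$ vanishes on $E$. Since $E$ is arbitrary, $\eta=0$.
\end{proof}

\section{Logarithmic and Singular Energies}\label{sec:singular}

Put $K_s=B^s$ for $s<0$ and $K_0=-\log B$. These kernels are bounded below, and they equal $+\infty$ where $B=0$.

\begin{theorem}\label{thm:singular}
Let $s\le0$. Then $I_{K_s}(\mu)\ge I_{K_s}(\sigma)$ for all $\mu\in\PS$. If $I_{K_s}(\sigma)<\infty$, equality holds if and only if $\mu=\sigma$ (for $B=A$), or the even part of $\mu$ is $\sigma$ (for $B=V$).
\end{theorem}

\begin{proof}
Let $e_1,\dots,e_k$ be orthonormal vectors orthogonal to $\R^d$, and set
\[
B_\varepsilon(x_1,\dots,x_k)=B(x_1+\varepsilon e_1,\dots,x_k+\varepsilon e_k).
\]
The shift adds $\varepsilon^2I_k$ to the Gram matrix. So $B_\varepsilon$ is positive, continuous, symmetric and rotation invariant, and it decreases to $B$ as $\varepsilon\downarrow0$. Formula \eqref{eq:slice} holds for $B_\varepsilon$ if $L$ is spanned by the shifted points $z$, $r_x^2=\|\pi(x)\|^2+\varepsilon^2$, and $\theta_x=\pi(x)/r_x$. Let $K_{s,\varepsilon}$ be the kernel obtained from $B_\varepsilon$. Use \eqref{eq:tensor}, together with \eqref{eq:binom} for $s<0$ and with $-\frac12\log(1-t^2)=\sum_{n\ge1}t^{2n}/(2n)$ for $s=0$. This gives
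\[
\iint K_{s,\varepsilon}(x,y,z)\,d\eta(x)\,d\eta(y)\ge0
\]
for every $z$ and every $\eta$ of total mass zero. In the language of \cite{BFGMPV1}, $K_{s,\varepsilon}$ is conditionally $k$-positive definite. Differentiating twice along segments shows that $I_{K_{s,\varepsilon}}$ is convex on $\PS$.

For a continuous probability density $h$ on the orthogonal group, let $\mu_h=\int R_\#\mu\;h(R)\,dR$. Jensen's inequality gives $I_{K_{s,\varepsilon}}(\mu_h)\le I_{K_{s,\varepsilon}}(\mu)$. By monotone convergence, $I_{K_s}$ is convex and $I_{K_s}(\mu_h)\le I_{K_s}(\mu)$. Taking $h=1$ proves the inequality.

Now let $I_{K_s}(\mu)=I_{K_s}(\sigma)<\infty$. Each $\mu_h$ is then a minimizer with a continuous density, and $\mu_h\to\mu$ weakly as $h$ concentrates at the identity. So we may assume that $\mu=\sigma+\eta$, where $\eta=g\sigma$ and $g$ is continuous. The polynomial $I_{K_s}(\sigma+t\eta)$ is constant by convexity. Its quadratic coefficient gives
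\begin{equation}\label{eq:second}
\int\Bigl(\iint K_s(x,y,z)\,d\eta(x)\,d\eta(y)\Bigr)d\sigma^{k-2}(z)=0,
\end{equation}
and this integral converges absolutely. The terms of the two power series above are nonnegative, so the series may be integrated term by term.

For $B=V$, integrate first in $z$, using \eqref{eq:Vavg} or its logarithmic analogue. As in Section \ref{sec:small}, all even moments of $\eta$ vanish, and so does its even part.

For $B=A$, expand the inner integral in \eqref{eq:second} by \eqref{eq:slice} and \eqref{eq:tensor}. It is a sum of squares with positive coefficients. Hence, for almost every $z$, the function $r_x^s$ is $\sigma$-integrable and $\int r_x^s\,\theta_x^{\otimes2n}\,d\eta(x)=0$ for all $n\ge0$. (For $s=n=0$ this is just $\eta(\Sph)=0$.) By polynomial approximation, for these $z$,
\begin{equation}\label{eq:local}
\int r_x^s\,\varphi(\theta_x)\,g(x)\,d\sigma(x)=0\qquad\text{for every even continuous }\varphi.
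\end{equation}
Suppose that $g\ne0$. Then $g>0$ on some open cap $D$. Consider the free $(k-1)$-tuples $(y,z)$ whose affine hull $L'$ satisfies $L'\cap\Sph\subset D$. They form an open set, which is nonempty because $k-2\le d-1$. Choose one for which \eqref{eq:local} holds. Take an even continuous $\varphi\ge0$ with $\varphi(\theta_y)>0$, supported very close to $\pm\theta_y$. The distance from $x\in\Sph$ to $L'$ is $r_x(1-\langle\theta_x,\theta_y\rangle^2)^{1/2}$, and $r_x\le2$. So, by compactness, $\varphi(\theta_x)\ne0$ implies $x\in D$. The integral in \eqref{eq:local} is then positive, a contradiction.
\end{proof}

\section{An Entropy Bound for Products of Distances}\label{sec:product}

In this section we fix $s>k$ and write
\[
q=\frac sk>1,\qquad w(x,y)=1-\langle x,y\rangle,\qquad P(x_1,\dots,x_k)=\prod_{i<j}w(x_i,x_j)^q .
\]
The count leading to \eqref{eq:simplex} gives $I_P(\nu_m)=\Phi_s(1/m)$ for $m\ge k-1$. The dimension $d$ is now arbitrary.

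\begin{theorem}\label{thm:product}
For every $d$ and every $\mu\in\PS$,
\[
I_P(\mu)\le\Phi^*:=\max_{m\ge k-1}\Phi_s(1/m).
\]
Equality holds if and only if $\mu=\nu_m$ for some $m\ge k-1$ with $\Phi_s(1/m)=\Phi^*$.
\end{theorem}

We call $\mu\in\PS$ \emph{extremal} if $I_P(\mu)>0$ and $I_P(\mu')\le I_P(\mu)$ for every finitely supported probability measure $\mu'$, on a unit sphere of any dimension, with $|\supp\mu'|\le|\supp\mu|$. Given an extremal $\mu$, put $I=I_P(\mu)$, and let $(X_1,\dots,X_k)$ have the exchangeable law $I^{-1}P\,d\mu^k$.

\subsection{The two-point law of an extremal measure}

\begin{lemma}\label{lem:pair}
An extremal measure $\mu$ is balanced and finitely supported. Moreover, $X_1$ has law $\mu$, and $(X_1,X_2)$ has law $w(x,y)\,d\mu(x)\,d\mu(y)$.
\end{lemma}

\begin{proof}
Let $S=\supp\mu$, and let $\Gamma$ be a continuous positive semidefinite kernel on $S$ with $\Gamma(x,x)=1$. Then
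\begin{equation}\label{eq:compete}
\int\prod_{i<j}\bigl(1-\Gamma(x_i,x_j)\bigr)^q\,d\mu'(x_1)\cdots d\mu'(x_k)\le I
\end{equation}
for every probability measure $\mu'$ on $S$. Indeed, on a finite subset of $S$ the kernel $\Gamma$ is the Gram matrix of a system of unit vectors. So \eqref{eq:compete} holds for finitely supported $\mu'$ by extremality, and for all $\mu'$ by weak approximation.

The density of $(X_1,X_2)$ with respect to $\mu\times\mu$ is
\[
f(x,y)=I^{-1}\int P(x,y,x_3,\dots,x_k)\,d\mu(x_3)\cdots d\mu(x_k).
\]
It is continuous, and $0\le f\le Cw^q$ for some constant $C$. Apply \eqref{eq:compete} with $\Gamma(x,y)=\langle x,y\rangle$ and $\mu'=(1+\varepsilon g)\mu$, where $g$ is bounded and $\int g\,d\mu=0$. The first and second order conditions at $\varepsilon=0$ are
\[
\int f(x,y)\,d\mu(y)=1\quad(x\in S),\qquad \iint f(x,y)g(x)g(y)\,d\mu(x)\,d\mu(y)\le0 .
\]
So $X_1$ has law $\mu$. Splitting a bounded function $g$ into its mean and a part of mean zero, we also obtain $\iint(1-f(x,y))g(x)g(y)\,d\mu(x)\,d\mu(y)\ge0$ for all bounded $g$. Thus $1-f$ is positive semidefinite on $S$. It equals $1$ on the diagonal, since $f(x,x)=0$.

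We may therefore apply \eqref{eq:compete} with $\Gamma=1-f$ and $\mu'=\mu$. This gives
\[
1\ge I^{-1}\int\prod_{i<j}f(x_i,x_j)^q\,d\mu^k\ge\E\prod_{i<j}\Bigl(\frac{f(X_i,X_j)}{w(X_i,X_j)}\Bigr)^q .
\]
By Jensen's inequality, $\E\log(f/w)(X_1,X_2)\le0$. On the other hand $f\log(f/w)\ge f-w$, with equality only where $f=w$; the left side is read as $0$ where $f=0$. Hence
\[
0\ge\iint f\log\frac fw\,d\mu\,d\mu\ge\iint(f-w)\,d\mu\,d\mu=\Bigl\|\int x\,d\mu\Bigr\|^2 .
\]
So $\mu$ is balanced, and $f=w$ on $S\times S$ by continuity. Finally, $w\le Cw^q$ on $S\times S$ and $q>1$. The distances between distinct points of $S$ are therefore bounded below, and $S$ is finite.
\end{proof}

\subsection{A bound in terms of eigenvalues}
Let $M=\int xx^T d\mu$. Choose orthonormal coordinates $x^{(1)},\dots,x^{(d)}$ in which $M$ is diagonal, with entries $\lambda_1,\dots,\lambda_d$. These are nonnegative and sum to $1$.

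\begin{proposition}\label{prop:spectral}
If $\mu$ is extremal, then $\lambda_i\le\frac1{k-1}$ for all $i$, and
\begin{equation}\label{eq:spectral}
\log I_P(\mu)\le\sum_{i=1}^d\lambda_i\log\Phi_s(\lambda_i).
\end{equation}
If equality holds, then $-\langle x,y\rangle$ is a nonzero eigenvalue of $M$ for all distinct $x,y\in\supp\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: moments.} By Lemma \ref{lem:pair},
\begin{equation}\label{eq:moments}
\E X_1X_1^T=M,\qquad \E X_1X_2^T=\iint(1-\langle x,y\rangle)\,xy^T d\mu(x)\,d\mu(y)=-M^2 .
\end{equation}
Thus $0\le\E(X_1^{(i)}+\dots+X_k^{(i)})^2=k\lambda_i-k(k-1)\lambda_i^2$, which gives $\lambda_i\le\frac1{k-1}$.

Put $\tau=-\langle X_1,X_2\rangle$ and $U=(X_1-X_2)/\|X_1-X_2\|$. Since $\|x-y\|^2=2w(x,y)$ and $\mu$ is balanced,
\begin{align}
\E\,UU^T&=\frac12\iint(x-y)(x-y)^T d\mu(x)\,d\mu(y)=M,\label{eq:U}\\
\E\,\tau\,UU^T&=-\frac12\iint\langle x,y\rangle(x-y)(x-y)^T d\mu(x)\,d\mu(y)=M^2.\notag
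\end{align}
So, when $\lambda_i>0$, the weight $(U^{(i)})^2/\lambda_i$ defines a probability measure under which $\tau$ has mean $\lambda_i$. Let $\alpha=\E\log w(X_1,X_2)$. Since $\|U\|=1$, Jensen's inequality gives
\begin{equation}\label{eq:alpha}
\alpha=\sum_i\E\bigl[(U^{(i)})^2\log(1+\tau)\bigr]\le\sum_i\lambda_i\log(1+\lambda_i).
\end{equation}
Equality forces $\tau=\lambda_i>0$ almost surely on the event $U^{(i)}\ne0$, for every $i$.

\emph{Step 2: the chain rule.} Let $H_j$ be the Shannon entropy of $(X_1,\dots,X_j)$, with $H_0=0$. For $0\le j\le k-2$, put $J_j=2H_{j+1}-H_j-H_{j+2}$. Summation by parts gives $\sum_{j=0}^{k-2}(k-1-j)J_j=kH_1-H_k$. Each $X_i$ has law $\mu$, so $kH_1-H_k=\E\log(P(X_1,\dots,X_k)/I)$. Hence
\begin{equation}\label{eq:chain}
\log I=q\binom k2\alpha-\sum_{j=0}^{k-2}(k-1-j)J_j .
\end{equation}

\emph{Step 3: a lower bound for $J_j$.} Fix $j$, and write $Z=(X_1,\dots,X_j)$, $X=X_{j+1}$, $Y=X_{j+2}$. The points $X$ and $Y$ have the same conditional law $p(\cdot\mid Z)$, and
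\[
J_j=\E\log\frac{p(X,Y\mid Z)}{p(X\mid Z)\,p(Y\mid Z)}
\]
is their conditional mutual information. Define
\[
R_j(\lambda)=\frac{(1+\lambda)(1-j\lambda)}{1-(j-1)\lambda},\qquad
W(x,y)=\frac12\sum_i\frac{(x^{(i)}-y^{(i)})^2}{R_j(\lambda_i)} .
\]
Here $R_j(\lambda_i)>0$, because $j\le k-2$ and $\lambda_i\le\frac1{k-1}$.

A conditional variance is at most the mean square error of any predictor that depends on $Z$. Taking $\gamma=\lambda_i/(1-(j-1)\lambda_i)$ and using \eqref{eq:moments}, we get
\[
\E\Var(X^{(i)}\mid Z)\le\E\Bigl(X^{(i)}+\gamma\sum_{l=1}^jX_l^{(i)}\Bigr)^2
=\lambda_i-2\gamma j\lambda_i^2+\gamma^2j\lambda_i\bigl(1-(j-1)\lambda_i\bigr)=\lambda_iR_j(\lambda_i).
\]
Jensen's inequality now yields
\begin{align*}
\E\log W(X,Y)-J_j&\le\log\E\sum_{x,y}W(x,y)\,p(x\mid Z)\,p(y\mid Z)\\
&=\log\sum_i\frac{\E\Var(X^{(i)}\mid Z)}{R_j(\lambda_i)}\le\log\sum_i\lambda_i=0 .
\end{align*}
The pair $(X,Y)$ has the law of $(X_1,X_2)$, and $W(X_1,X_2)=w(X_1,X_2)\sum_i(U^{(i)})^2/R_j(\lambda_i)$. By concavity of the logarithm and \eqref{eq:U},
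\begin{equation}\label{eq:J}
J_j\ge\E\log W(X_1,X_2)\ge\alpha-\sum_i\lambda_i\log R_j(\lambda_i).
\end{equation}

\emph{Step 4: summation.} Telescoping gives $\prod_{j=0}^lR_j(\lambda)=(1+\lambda)^l(1-l\lambda)$, and hence
\[
\prod_{j=0}^{k-2}R_j(\lambda)^{k-1-j}=\prod_{l=0}^{k-2}\prod_{j=0}^lR_j(\lambda)=(1+\lambda)^{\binom{k-1}2}\prod_{l=1}^{k-2}(1-l\lambda).
\]
Insert \eqref{eq:J} into \eqref{eq:chain}, and use $\sum_{j=0}^{k-2}(k-1-j)=\binom k2$. This gives
\[
\log I\le(q-1)\binom k2\alpha+\sum_i\lambda_i\log\Bigl[(1+\lambda_i)^{\binom{k-1}2}\prod_{l=1}^{k-2}(1-l\lambda_i)\Bigr].
\]
Since $q>1$, we may apply \eqref{eq:alpha}. As $(q-1)\binom k2+\binom{k-1}2=\frac12(k-1)(s-2)$, the result is \eqref{eq:spectral}.

Equality in \eqref{eq:spectral} requires equality in \eqref{eq:alpha}. Then $\tau$ is almost surely a nonzero eigenvalue of $M$. By Lemma \ref{lem:pair}, every pair of distinct points of $\supp\mu$ occurs as $(X_1,X_2)$ with positive probability.
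\end{proof}

\subsection{Optimizing the eigenvalues}
The next lemma is the step that selects an integer dimension.

\begin{lemma}\label{lem:eigen}
Let $G(\lambda)=\lambda\log\Phi_s(\lambda)$ and $n\ge k-1$. Suppose that $(\lambda_1,\dots,\lambda_n)$ maximizes $\sum_iG(\lambda_i)$ subject to $0\le\lambda_i\le\frac1{k-1}$ and $\sum_i\lambda_i=1$. Then all nonzero $\lambda_i$ are equal.
\end{lemma}

\begin{proof}
With $c=\frac12(k-1)(s-2)>0$, we have
\begin{equation}\label{eq:G}
G''(\lambda)=\sum_{p=1}^2\Bigl(\frac c{(1+\lambda)^p}-\sum_{l=1}^{k-2}\frac l{(1-l\lambda)^p}\Bigr).
\end{equation}
This function is strictly decreasing. So, for some $\lambda_*\in[0,\frac1{k-1}]$, $G$ is strictly convex on $[0,\lambda_*]$ and strictly concave on $[\lambda_*,\frac1{k-1}]$. At a maximizer, the coordinates in $[\lambda_*,\frac1{k-1}]$ are equal, and at most one coordinate lies in $(0,\lambda_*)$.

If the lemma fails, the nonzero coordinates therefore consist of $m$ copies of a number $x$ and one number $y$, where $0<y<x\le\frac1{k-1}$ and $mx+y=1$. From $(m+1)x>1$ we get $m\ge k-1\ge2$, and then $x<\frac1m\le\frac1{k-1}$. So $u\mapsto mG(x-u/m)+G(y+u)$ has an interior local maximum at $u=0$. It follows that
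\[
G'(x)=G'(y),\qquad G''(x)+mG''(y)\le0 .
\]
Thus $\Lambda(G'')\le0$, where $\Lambda$ is the linear functional
\[
\Lambda(\varphi)=\varphi(x)+m\varphi(y)-\frac{m+1}{x-y}\int_y^x\varphi(\lambda)\,d\lambda .
\]
We reach a contradiction by evaluating $\Lambda$ on the terms of \eqref{eq:G}.

The function $\varphi(\lambda)=(1+\lambda)^{-p}$ is convex, so its mean on $[y,x]$ is at most $\frac12(\varphi(x)+\varphi(y))$. It is also strictly decreasing. Hence $\Lambda(\varphi)\ge\frac{m-1}2(\varphi(y)-\varphi(x))>0$.

Now let $\varphi(\lambda)=(1-l\lambda)^{-p}$, where $1\le l\le k-2\le m-1$. Put $a=1-lx$ and $b=1-ly$. Then $0<a<b$ and $ma-b=m-1-l+2ly>0$. So $r=b/a$ lies in $(1,m)$, and
\[
r+\frac mr-(m+1)=\frac{(r-1)(r-m)}r<0 .
\]
For $p=2$ the mean of $\varphi$ on $[y,x]$ is $1/(ab)$, and $ab\,\Lambda(\varphi)=r+m/r-(m+1)$. For $p=1$ the mean is at least $2/(a+b)$ by convexity, and $(a+b)\Lambda(\varphi)\le r+m/r-(m+1)$. In both cases $\Lambda(\varphi)<0$.

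By \eqref{eq:G}, $\Lambda(G'')>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
By Proposition \ref{prop:spectral} and Lemma \ref{lem:eigen}, every extremal measure satisfies $I_P(\mu)\le\Phi^*$. Let $N\ge k$. A measure with at most $N$ atoms on any unit sphere has an isometric copy on $\mathbb S^{N-1}$. By compactness, $I_P$ attains its maximum over such measures, and a maximizer is extremal. So $I_P\le\Phi^*$ for all finitely supported measures. By weak continuity the bound holds for all measures.

Suppose that $I_P(\mu)=\Phi^*$. Then $\mu$ is extremal, equality holds in \eqref{eq:spectral}, and the eigenvalues of $M$ form a maximizer in Lemma \ref{lem:eigen}. So the nonzero eigenvalues all equal $1/m$, for an integer $m\ge k-1$ with $\Phi_s(1/m)=\Phi^*$. By Proposition \ref{prop:spectral}, distinct points of $\supp\mu$ have inner product $-1/m$. Since $\mu$ is balanced, each $x\in\supp\mu$ satisfies
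\[
0=\int\langle x,y\rangle\,d\mu(y)=\mu(\{x\})-\frac{1-\mu(\{x\})}m .
\]
Hence $\mu(\{x\})=\frac1{m+1}$ and $\mu=\nu_m$. The converse follows from $I_P(\nu_m)=\Phi_s(1/m)$.
\end{proof}

\section{Maximizing the Integral of $A^s$ for $s>2$}\label{sec:large}

We can now prove the main result. Recall that $c_k$ and $\Phi_s$ are defined in \eqref{eq:Phi}, that $s_m$ is given by \eqref{eq:sm}, and that $s_{k-2}=\infty$.

\begin{theorem}\label{thm:large}
Let $d\ge2$, $3\le k\le d+1$ and $s>2$. Then
\[
\max_{\mu\in\PS}I_{A^s}(\mu)=c_k^s\max_{k-1\le m\le d}\Phi_s(1/m).
\]
The maximizers are exactly the following measures:
\begin{enumerate}
\item $\nu_d$, if $2<s<s_{d-1}$;
\item $\nu_m$, if $s_m<s<s_{m-1}$ and $k-1\le m\le d-1$;
\item $\nu_m$ and $\nu_{m+1}$, if $s=s_m$ and $k-1\le m\le d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sm}, the list gives exactly the dimensions $m\in\{k-1,\dots,d\}$ that maximize $\Phi_s(1/m)$.

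Suppose first that $s>s_d$. Then $s>k$, and every integer $m\ge k-1$ with $\Phi_s(1/m)=\Phi^*$ is at most $d$. Lemma \ref{lem:VK} and Theorem \ref{thm:product} give
\[
I_{A^s}(\mu)\le c_k^s\,I_P(\mu)\le c_k^s\,\Phi^* .
\]
Equality forces $\mu$ to be one of the listed measures, and by \eqref{eq:simplex} each of them attains the bound.

Now let $2<s\le s_d$. Choose $s'\in(s_d,s_{d-1})$, and write $s=2(1-\vartheta)+\vartheta s'$ with $0<\vartheta<1$. Apply H\"older's inequality, Theorem \ref{thm:two}, and the first part of the proof with exponent $s'$. Since $\log\Phi_s(1/d)$ is an affine function of $s$, we get
\[
I_{A^s}(\mu)\le I_{A^2}(\mu)^{1-\vartheta}I_{A^{s'}}(\mu)^\vartheta
\le\bigl(c_k^2\,\Phi_2(1/d)\bigr)^{1-\vartheta}\bigl(c_k^{s'}\Phi_{s'}(1/d)\bigr)^\vartheta=c_k^s\,\Phi_s(1/d).
\]
The right side is $I_{A^s}(\nu_d)$. If equality holds, then $\mu$ maximizes $I_{A^{s'}}$, and so $\mu=\nu_d$.
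\end{proof}

Theorems \ref{thm:small}, \ref{thm:two} and \ref{thm:large} together list the maximizers of $I_{A^s}$ for every $s>0$. Since $s_m$ decreases to $k$, the full-dimensional regular simplex is the unique maximizer in every dimension when $2<s\le k$. When $s>k$, the dimension of the optimal simplex stays bounded as $d\to\infty$.

\section{Appendix: Volume and Edge Lengths of a Simplex}

\begin{proof}[Proof of Lemma \ref{lem:VK}]
We may assume that the simplex is nondegenerate. For a simplex $\Delta$, let $\ell(\Delta)$ be the edge length of the regular simplex with the same dimension and volume. The lemma states that $\ell(\Delta)$ is at most the geometric mean of the edge lengths of $\Delta$. By induction on the dimension $n$, it suffices to show for $n\ge2$ that
\begin{equation}\label{eq:facets}
\ell(\Delta)\le\prod_{i=0}^n\ell(F_i)^{1/(n+1)},
\end{equation}
where $F_0,\dots,F_n$ are the facets of $\Delta\subset\R^n$.

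Let $v$ be the volume of $\Delta$, and let $b_0,\dots,b_n$ be the gradients of its barycentric coordinates. Then $\|b_i\|=\operatorname{Vol}_{n-1}(F_i)/(nv)$, and any $n$ of these vectors have determinant $\pm1/(n!\,v)$. Put $u_i=b_i/\|b_i\|$. Apply the arithmetic--geometric mean inequality to the eigenvalues of $\sum_iu_iu_i^T$, and then to the terms of the Cauchy--Binet formula:
\[
\Bigl(\frac{n+1}n\Bigr)^n\ge\det\sum_{i=0}^nu_iu_i^T=\sum_{i=0}^n\bigl(\det(u_j)_{j\ne i}\bigr)^2\ge\frac{n+1}{(n!\,v)^2}\prod_{j=0}^n\|b_j\|^{-2n/(n+1)} .
\]
Thus $v^{n-1}\le C_n\prod_j\operatorname{Vol}_{n-1}(F_j)^{n/(n+1)}$, where $C_n$ depends only on $n$. This is \eqref{eq:facets} up to a constant factor. For a regular simplex both inequalities in the last display are equalities, so that factor is $1$.
\end{proof}

\end{document}
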